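\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url,hyperref}
\usepackage[centering]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfM}{\mathbf M}
\newcommand{\bfN}{\mathbf N}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\atyp}{\mathrm{atyp}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
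\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Klingler--Tayou theorem]{A short proof of the Klingler--Tayou theorem on the Zilber--Pink conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klingler and Tayou showed that a Hodge generic subvariety of a mixed Shimura variety satisfies the Zilber--Pink conjecture when none of its positive-dimensional images in quotient Shimura varieties is defined over~$\oQ$. We give a short proof which uses neither the geometric Zilber--Pink theorem, nor the Ax--Schanuel theorem, nor an induction on the transcendence degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

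\subsection{The Zilber--Pink conjecture for mixed Shimura varieties}
Let $\cS=\Gamma\backslash\cD$ be a connected mixed Shimura variety with datum $(\bfG,\cD)$, where $\bfG$ is the generic Mumford--Tate group; see \cite{Pin90}, \cite{Gao17}. The \emph{special subvarieties} of $\cS$ are the images of the domains $\cD_\bfM$ of the subdata $(\bfM,\cD_\bfM)\subset(\bfG,\cD)$. There are countably many of them. A subvariety is \emph{Hodge generic} if it lies in no proper special subvariety. Each normal $\Q$-subgroup $\bfN\subset\bfG$ gives a datum $(\bfG/\bfN,\cD')$ and a \emph{quotient}
\[
p_\bfN:\cS\longrightarrow\cS'=\Gamma'\backslash\cD',
\]
where $\Gamma'$ is any congruence subgroup containing the image of $\Gamma$. By the theory of canonical models \cite[Chapter 11]{Pin90}, the variety $\cS$, its special subvarieties and the maps $p_\bfN$ are defined over~$\oQ$.

\begin{definition}
Let $X\subset\cS$ be closed, irreducible and Hodge generic. A closed irreducible subvariety $Z\subset X$ is \emph{atypical} if it lies in a special subvariety $T\subset\cS$ with
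\[
\codim_X Z<\codim_\cS T.
\]
The union of the atypical subvarieties of $X$ is denoted by $\HL(X)_\atyp$.
\end{definition}

An irreducible component of $X\cap T$ containing such a $Z$ is again atypical. So $\HL(X)_\atyp$ is the usual atypical Hodge locus, which is the subject of the following conjecture \cite{Zil02}, \cite{Pin05}.

\begin{conjecture}[Zilber--Pink]\label{ZP}
For $X$ as above, $\HL(X)_\atyp$ lies in a proper closed subvariety of $X$.
\end{conjecture}

\subsection{Results}
We give a new proof of the main theorem of Klingler and Tayou \cite[Theorem 1.6]{KT25}.

\begin{theorem}[Klingler--Tayou]\label{main}
Let $\cS$ be a mixed Shimura variety and let $X\subset\cS$ be closed, irreducible and Hodge generic. Suppose that for every quotient $p:\cS\to\cS'$, the Zariski closure of $p(X)$ is a point or is not defined over $\oQ$. Then $X$ satisfies Conjecture~\ref{ZP}.
\end{theorem}

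The proof in \cite{KT25} rests on the geometric Zilber--Pink theorem of Baldi--Klingler--Ullmo \cite{BKU24} and Baldi--Urbanik \cite{BU24}, and through it on the Ax--Schanuel theorem. It applies that theorem once to reduce to atypical points, and again at each step of an induction on the transcendence degree of a field of definition of $X$.

We pass in one step to the smallest subvariety $Y\supset X$ defined over $\oQ$. A count of fiber dimensions turns a dense set of atypical subvarieties of $X$, of any dimension, into a dense set of atypical subvarieties of $Y$ defined over $\oQ$ (Lemma~\ref{hull}). It then suffices to find one quotient which is not constant on $Y$ and contracts a dense set of these to points (Proposition~\ref{contraction}). This is less than the geometric Zilber--Pink theorem asserts, and we prove it directly. Beyond the foundations of mixed Shimura varieties, we use Andr\'e's normality theorem, the theorem of the fixed part and Deligne's Riemann--Hilbert correspondence.

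\begin{remark}
Barroero--Dill \cite[Theorem A.2]{BD26} treated pure Shimura varieties with simple adjoint group. Aslanyan--Dill--Eterovi\'c--Fowler \cite{ADEF26} recently gave a brief proof of a refinement for all pure Shimura varieties, in Pink's formulation. It also proceeds by induction on the transcendence degree, and quotes a finiteness theorem derived from Ax--Schanuel. For related results by differential algebra, see Pila--Scanlon \cite{PS21}. As reported in \cite{DO26}, a proof of the whole of Conjecture~\ref{ZP} has just been announced by Alp\"oge and a collaborator, and one has been released by OpenAI \cite{Ope26}. We have not examined these and do not use them. Nor do we discuss the companion results of \cite{KT25} on general variations of geometric origin.
\end{remark}

\begin{remark}
Several ideas below are borrowed. Lemma~\ref{hull} is a form of the function field Zilber--Pink theorem of Chatzidakis--Ghioca--Masser--Maurin \cite{CGMM13}. The last step of the proof, in which contracted subvarieties give $\oQ$-points, is that of \cite{KT25}. Lemma~\ref{lift} is a version of the over-parametrization in \cite{BU24}. The argument that the image of a connection form is a constant Lie algebra comes from the proof of Ax--Schanuel by Bl\'azquez-Sanz--Casale--Freitag--Nagloo \cite{BCFN21}, in the tradition of Ax \cite{Ax71}. Our contribution is to run that argument once for a whole sequence of subvarieties, using the field of functions constant on almost all of them, and to replace the induction by Lemma~\ref{hull}.
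\end{remark}

\section{Monodromy}\label{monodromy}

In this section and the next, $\Gamma$ is neat. Gothic letters denote complexified Lie algebras.

Fix a faithful rational representation $\bfG\subset\GL(V)$. Sending a point to its Hodge filtration identifies $\cD$ with an open subset of a $\bfG(\C)$-orbit $\check\cD$ in a flag variety of $V_\C$. In the same way, the domain $\cD_\bfM$ of a subdatum is open in an $\bfM(\C)$-orbit $\check\cD_\bfM\subset\check\cD$. Every rational representation of $\bfG$ defines an admissible graded-polarizable variation of mixed Hodge structures on $\cS$; see \cite[Section 3.3]{Gao17}.

For a smooth irreducible variety $F$ with a morphism to $\cS$, let $\bfH_F\subset\bfG$ be the Zariski closure of the image of $\pi_1(F)\to\Gamma$. It is a $\Q$-subgroup, defined up to conjugation by $\Gamma$, and it is connected because $\Gamma$ is neat. We use the following classical facts.

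\begin{theorem}\label{andre}
Suppose that the image of $F$ contains a Hodge generic point of $\cS$.
\begin{enumerate}
\item The group $\bfH_F$ is normal in $\bfG$ and contained in $\bfG^\der$.
\item A quotient $p_\bfN$ is constant on $F$ if and only if $\bfH_F\subset\bfN$.
\end{enumerate}
\end{theorem}

Part (1) is Andr\'e's theorem \cite[Theorem 1]{And92}; see also \cite[Section 3.3]{Gao17}. In part (2), if $\bfH_F\subset\bfN$, then a faithful representation of $\bfG/\bfN$ gives a variation on $F$ with trivial monodromy, which is constant by the theorem of the fixed part \cite[(4.19)]{SZ85}. The converse holds because $\Gamma'$ acts on $\cD'$ with finite stabilizers.

\medskip
Let $Y\subset\cS$ be closed, irreducible and Hodge generic. Let $U$ be its smooth locus and put $\bfH=\bfH_U$. By (1), the radical of $\bfH$ lies in that of $\bfG^\der$, which is unipotent. Hence $\bfH/\bfH^\der$ is a vector group.

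Let $\varphi:\widetilde U\to\cD$ be the period map on the universal cover, and $\rho:\pi_1(U)\to\bfH(\Q)$ the monodromy. The \emph{period torsor}, as in \cite{BT22}, is
\[
P=\pi_1(U)\backslash\bigl(\widetilde U\times\bfH(\C)\bigr),\qquad
\gamma\cdot(u,h)=(\gamma u,\,h\rho(\gamma)^{-1}).
\]
It has a projection to $U$, an $\bfH(\C)$-equivariant map $\psi:P\to\check\cD$ and an $\fh$-valued $1$-form $\omega$, given by
\[
\psi(u,h)=h\,\varphi(u),\qquad \omega=dh\cdot h^{-1}.
\]

These objects are algebraic. Indeed, by \cite[II.5.9]{Del70} the flat bundle $\cV$ on $U$ attached to $V$ has a canonical algebraic structure, for which the connection and all flat subbundles of tensor constructions are algebraic. So is the Hodge filtration, by admissibility. Write $\bfH$ as the stabilizer in $\GL(V)$ of a line $\ell$ in a tensor construction. Then $P$ is the variety of isomorphisms $\cV_u\to V_\C$ which carry the flat line bundle defined by $\ell$ to $\ell$. The map $\psi$ takes the image of the Hodge filtration, and $\omega$ is the connection form. We also write $\omega$ for its pullbacks.

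\begin{lemma}\label{drop}
Let $F$ be a smooth irreducible variety with a morphism to $P$. Suppose that $\omega(T_wF)$ is a proper subspace $\fk\subsetneq\fh$ independent of $w\in F$. Then $\bfH_F\subsetneq\bfH$.
\end{lemma}

\begin{proof}
On $F$ the form $\omega$ takes values in $\fk$, hence so does $d\omega$. As $d\omega(v,v')=[\omega(v),\omega(v')]$, the space $\fk$ is the Lie algebra of a connected immersed Lie subgroup $K\subset\bfH(\C)$. A loop $\gamma$ in $F$ lifts to a path in $\widetilde U\times\bfH(\C)$ from a base point $(u_0,h_0)$ to $(\gamma u_0,h_0\rho(\gamma)^{-1})$. Along it $dh\cdot h^{-1}\in\fk$, so $h$ stays in $Kh_0$. The monodromy of $F$ therefore lies in $h_0^{-1}Kh_0$.

It remains to see that $K$ is not Zariski dense in $\bfH(\C)$; compare \cite[Lemma 3.3]{Chi21}. If it were, $\fk$ would be an ideal. Then $K$, and hence $\bfH(\C)$, would act trivially on $\fh/\fk$, so that $[\fh,\fh]\subset\fk$. The image of $K$ in the vector group $(\bfH/\bfH^\der)(\C)$ would be the proper linear subspace $\fk/[\fh,\fh]$, which is not dense.
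\end{proof}

\section{Contraction of atypical subvarieties}

We keep $Y$, $U$, $\bfH$ and $P$ as in Section~\ref{monodromy}. A sequence of subsets of an irreducible variety is \emph{generic} if no proper Zariski closed subset contains infinitely many of its terms.

\begin{proposition}\label{contraction}
Let $(Z_i)$ be a generic sequence of atypical subvarieties of $Y$. Then some quotient $p_\bfN$ is constant on infinitely many of the $Z_i$, but not on $Y$.
\end{proposition}

We first express atypicality in $P$. A \emph{horizontal lift} of $Z\subset Y$ is a connected complex submanifold $L\subset P$ with $\omega|_L=0$ which projects isomorphically onto a non-empty analytic open subset of $Z$.

\begin{lemma}\label{lift}
There are a variety $C$ and a constructible set $E\subset P\times C$ with the following property. Every atypical $Z\subset Y$ meeting $U$ has a horizontal lift $L$ contained in a fiber $E_c$, $c\in C$, with
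\[
\dim E_c<\dim\bfH+\dim L.
\]
\end{lemma}

\begin{proof}
Let $\Gr(\fg)$ be the variety of all linear subspaces of $\fg\subset\mathrm{End}(V_\C)$. Put $C=\check\cD\times\Gr(\fg)$ and
\[
E=\{(q,y,\fa)\in P\times C:\ \psi(q)=\exp(a)\,y\ \text{ for some nilpotent }a\in\fa\}.
\]
This set is constructible, since $\exp$ is polynomial on nilpotent matrices.

Let $T\supset Z$ be special with $\codim_YZ<\codim_\cS T$. Lift a small ball in the smooth locus of $Z\cap U$ to $L\subset\widetilde U$. The preimage of $T$ in $\cD$ is a countable union of domains of subdata, so we may assume that $\varphi(L)$ lies in one of them, $\cD_\bfM$. The image of $L\times\{1\}$ in $P$ is a horizontal lift of $Z$, which we again call $L$.

Pick $y\in\psi(L)$. The Hodge cocharacter of $y$ splits the filtration $y$ and factors through $\bfM_\C$. It thus gives a decomposition $\fm=F^0\fm\oplus\fa$, where $F^0\fm$ preserves the filtration and the elements of $\fa$ lower the Hodge degree, hence are nilpotent. So $\exp(\fa)y$ is a neighborhood of $y$ in $\check\cD_\bfM$. With $c=(y,\fa)$, and after shrinking $L$, we have
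\[
L\subset E_c\subset\psi^{-1}(\check\cD_\bfM).
\]

By Theorem~\ref{andre}, all points of $\varphi(\widetilde U)$ have the same image in the domain of $\bfG/\bfH$. The Mumford--Tate group of this image is $\bfG/\bfH$, since $U$ contains a Hodge generic point. It also lies in the image of $\bfM$, since $y\in\cD_\bfM$. Hence $\fh+\fm=\fg$. As $\psi$ is $\bfH(\C)$-equivariant, it is therefore transverse to the orbit $\check\cD_\bfM$, and
\[
\dim\psi^{-1}(\check\cD_\bfM)=\dim\bfH+\dim Y-\codim_\cS T<\dim\bfH+\dim Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{contraction}]
We may assume that each $Z_i$ meets $U$. Take $L_i$ and $c_i$ as in Lemma~\ref{lift}, and identify $L_i$ with $L_i\times\{c_i\}\subset E$. Let $W$ be minimal among the Zariski closed subsets of $P\times C$ containing infinitely many $L_i$, and discard the other indices. Then $W$ is irreducible and $(L_i)$ is generic in $W$. The map $W\to U$ is dominant, because $(Z_i)$ is generic.

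To \emph{shrink} $W$ will mean to replace it by a dense Zariski open subset, to intersect the $L_i$ with this subset, and to discard finitely many indices. The $L_i$ lose only a proper analytic subset, so they remain connected and still form a generic sequence. Since $E\cap W$ is constructible and dense in $W$, we may assume that $W\subset E$.

\medskip
\emph{Step 1: a fibration of $W$.}
The rational functions on $W$ which are constant on $L_i$ for all large $i$, the value depending on $i$, form a field $\cK$ with $\C\subset\cK\subset\C(W)$. Such a field is finitely generated, so $\cK=\C(B)$ for a smooth affine variety $B$. After shrinking $W$, we get a smooth morphism $f:W\to B$ which is constant on each $L_i$. It has the following property.
\begin{itemize}
\item[$(*)$] A morphism from $W$ to a variety which is constant on each $L_i$ is, after shrinking $W$, constant on each fiber of $f$.
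\end{itemize}
Indeed, its coordinates in an affine chart belong to $\cK$.

Apply $(*)$ to the projection $W\to C$. The fiber of $f$ containing $L_i$ then lies in $E_{c_i}$, so the relative dimension $d$ of $f$ satisfies
\begin{equation}\label{small}
d-\dim L_i<\dim\bfH.
\end{equation}

\medskip
\emph{Step 2: the fibers have smaller monodromy.}
For $w\in W$ put
\[
\fk_w=\omega(\ker d_wf)\subset\fh.
\]
After shrinking $W$, these spaces have constant dimension $r$, and $w\mapsto\fk_w$ is a morphism to a Grassmannian. Both $df$ and $\omega$ vanish on $L_i$, so $r<\dim\bfH$ by \eqref{small}.

We claim that $\fk_w$ is constant on each $L_i$. Locally on $W$ we can write $\omega=dh\cdot h^{-1}$, with $h$ a holomorphic map to $\bfH(\C)$. The map $(f,h)$ has constant rank $\dim B+r$, so locally it is a submersion onto a submanifold $\Sigma\subset B\times\bfH(\C)$. Then
\[
\fk_w=\{\xi\in\fh:\ (0,\xi\,h(w))\in T_{(f(w),h(w))}\Sigma\}
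\]
depends only on $(f(w),h(w))$. Since $f$ and $h$ are locally constant on the connected manifold $L_i$, the claim follows.

By $(*)$ we may assume that $\fk_w$ is constant on each fiber of $f$. Let $F_w$ be the connected component containing $w$ of the fiber through $w$. Lemma~\ref{drop} gives $\bfH_{F_w}\subsetneq\bfH$ for all $w\in W$.

\medskip
\emph{Step 3: the quotient.}
For $w$ outside countably many proper closed subsets of $W$, the image of $w$ in $\cS$ is Hodge generic, so $\bfH_{F_w}$ is normal in $\bfG$ by Theorem~\ref{andre}(1). There are only countably many $\Q$-subgroups of $\bfG$, and $W$ is not a countable union of proper closed subsets. Hence one normal subgroup $\bfN$ of $\bfG$, with $\bfN\subsetneq\bfH$, equals $\bfH_{F_w}$ for a Zariski dense set of such $w$.

By Theorem~\ref{andre}(2), $p_\bfN$ is constant on each of these $F_w$, but not on $Y$. The differential of the composite $W\to\cS\to\cS'$ vanishes on the bundle $\ker df$ at a dense set of points, hence everywhere. So this composite is constant on each $L_i$. The image of $L_i$ is Zariski dense in $Z_i$, so $p_\bfN$ is constant on $Z_i$.
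\end{proof}

\section{Reduction to subvarieties defined over \texorpdfstring{$\oQ$}{Qbar}}

For a closed irreducible $A\subset\cS$, let $A^\natural$ be the smallest closed subvariety of $\cS$ which contains $A$ and is defined over $\oQ$. It is irreducible. The next lemma uses nothing about $\cS$ except its model over $\oQ$.

\begin{lemma}\label{hull}
Every closed irreducible $X\subset\cS$ has a dense Zariski open subset $X^\circ$ such that
\[
\codim_{X^\natural}A^\natural\le\codim_XA
\]
for all closed irreducible $A\subset X$ meeting $X^\circ$.
\end{lemma}

\begin{proof}
Put $Y=X^\natural$. Since $X$ is defined over a finitely generated extension of $\oQ$, it is the fiber $\cX_b$ of a closed subvariety $\cX\subset Y\times B$, where $\cX$ and $B$ are irreducible $\oQ$-varieties and $b\in B(\C)$ lies over the generic point of $B$. The projection $\cX\to Y$ is dominant, by minimality of $Y$. So over a dense open subset $Y^\circ$ defined over $\oQ$, its fibers have dimension
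\[
e=\dim X+\dim B-\dim Y.
\]
The set $X^\circ=X\cap Y^\circ$ is non-empty, again by minimality.

The preimage of $A^\natural\cap Y^\circ$ in $\cX$ is defined over $\oQ$ and has dimension at most $\dim A^\natural+e$. Its fiber over the generic point $b$ contains $A\cap X^\circ$. Therefore
\[
\dim A\le\dim A^\natural+e-\dim B=\dim A^\natural+\dim X-\dim Y.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[\unskip\nopunct]
Suppose that $\HL(X)_\atyp$ is Zariski dense in $X$. We may assume that $\Gamma$ is neat. Indeed, replace $\cS$ by a finite cover of neat level and $X$ by a component of its preimage mapping onto $X$. Atypical subvarieties lift to atypical subvarieties, and we can keep the same targets $\cS'$ for the quotients, so the images of $X$ do not change.

Let $k\subset\C$ be a countable algebraically closed field of definition of $X$, and list the proper closed subsets of $X$ defined over $k$ as $X_1,X_2,\dots$. For each $i$, choose a special subvariety $T_i$ and a component $A_i$ of $X\cap T_i$ with $\codim_XA_i<\codim_\cS T_i$, such that $A_i$ meets $X^\circ$ and does not lie in $X_1\cup\dots\cup X_i$. The $A_i$ are defined over $k$, so the union of any infinite subsequence is Zariski dense in $X$.

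Put $Y=X^\natural$ and $Z_i=A_i^\natural$. The variety $Y$ is Hodge generic because it contains $X$. We have $Z_i\subset T_i$, as $T_i$ is defined over $\oQ$, and Lemma~\ref{hull} gives
\[
\codim_YZ_i\le\codim_XA_i<\codim_\cS T_i.
\]
So $Z_i$ is atypical in $Y$. The Zariski closure of the union of infinitely many $Z_i$ is defined over $\oQ$ and contains $X$, hence equals $Y$. Thus $(Z_i)$ is generic in $Y$.

By Proposition~\ref{contraction}, there is a quotient $p:\cS\to\cS'$ which is constant on infinitely many $Z_i$ but not on $Y$. For these $i$, the point $p(A_i)=p(Z_i)$ lies in $\cS'(\oQ)$. These points are dense in the Zariski closure $X'$ of $p(X)$, so $X'$ is defined over $\oQ$. Then $p^{-1}(X')$ is defined over $\oQ$ and contains $X$, hence contains $Y$. As $p$ is not constant on $Y$, the variety $X'$ is not a point. This contradicts the hypothesis.
\end{proof}

\end{document}
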